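\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dom}{\trianglerighteq}
\newcommand{\charge}{\mathrm{charge}}
\newcommand{\LRT}{\mathrm{LRT}}
\newcommand{\rows}{\mathrm{rows}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\Rhat}{\widehat{R}}
\newcommand{\Th}{\widehat{T}}
\newcommand{\Sh}{\widehat{S}}

\begin{document}

\title[Row growth and monotonicity]{Row growth and monotonicity of
generalized Kostka polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Kostka polynomials count Littlewood-Richardson (LR) tableaux
for a sequence of rectangles by a generalized charge. Shimozono explained
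their monotonicity by a directed system of embeddings of graded posets of LR
tableaux. This paper gives a short proof of his theorem. Any one rectangle
can be made a row taller by an insertion. These operators commute because a
product of two rectangular Schur functions is multiplicity-free, and once all
the rectangles have been grown to a common height the embeddings become
inclusions. As an application, the image of the embedding into column-strict
tableaux is identified with the catabolizable tableaux for every dominant
sequence of rectangles.
\end{abstract}

\maketitle

\section{Introduction}

For a partition $\mu$ of $n$, the nilpotent $n\times n$ matrices of Jordan
type $\mu^t$ form a conjugacy class, whose closure $X_\mu$ shrinks as $\mu$
rises in dominance order. The graded multiplicities of irreducible
$GL(n)$-modules in $\C[X_\mu]$ therefore decrease. The cocharge
Kostka-Foulkes polynomials are among these multiplicities, and Lascoux and
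Sch\"utzenberger accounted for their monotonicity by embedding one cyclage
poset of tableaux in another \cite{La} \cite{LS}.

Twisting by line bundles leads to the polynomials $K_{\la;R}(q)$ of Shimozono
and Weyman \cite{SW}, indexed by a partition $\la$ and a sequence of
rectangles $R$. For dominant $R$ and $R'$ one has, coefficientwise,
\begin{equation} \label{mono}
  K_{\la;R}(q)\le K_{\la;R'}(q)\qquad\text{if $R\dom R'$.}
\end{equation}
Shimozono extended the tableau theory to this setting in three steps.
\begin{enumerate}
\item The LR tableaux for $R$ form a graded poset $\LRT(R)$, and
$K_{\la;R}(q)$ counts those of shape $\la$ by their grade \cite{S1}.
\item For $R\dom R'$, the maps $\theta_R^{R'}:\LRT(R)\to\LRT(R')$ proposed in
\cite{KS} are well-defined, functorial embeddings of graded posets
\cite[Theorem 4]{S3}.
\item If each rectangle of $R$ contains the next, then splitting $R$ into rows
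carries $\LRT(R)$ onto the $R$-catabolizable tableaux \cite[Theorem 9]{S3}.
\end{enumerate}

The proof of 2 in \cite{S3} rests on an explicit description of cocyclage for
two rectangles, a separate study of the minimal tableaux, and a double
induction on the charge and the number of rectangles. Schilling and Warnaar
\cite{ScW} independently constructed embeddings of this kind in their study of
cyclage graphs. Kirillov, Schilling and Shimozono \cite[Theorem 8.3]{KSS}
later showed that the embeddings correspond to inclusions of sets of rigged
configurations. That route requires the rigged configuration bijection and its
main properties.

In this paper 2 is proven by finding such inclusions among the tableaux
themselves. An operator $F_j$ is defined that adds one row to the $j$-th
rectangle. Let $\iota$ be the elementary embedding, which moves a row from the
first rectangle to the second. The whole argument rests on the relations
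\begin{equation*}
  F_iF_j=F_jF_i,\qquad F_1\,\iota=F_2,
\end{equation*}
and both hold because a two-rectangle LR tableau is determined by its shape.
They give a formula for $\theta_R^{R'}$ in which no chain from $R$ to $R'$
appears. The proof needs no induction, no minimal tableaux and no rigged
configurations, and it quotes nothing from \cite{S3}. Section \ref{image sec},
which is not needed for 2, uses the same formula to prove 3 for all dominant
$R$.

The insertion underlying $F_j$ is not new. In \cite{S2} Shimozono inserts a
whole new rectangle of smallest letters in order to generalize a different
monotonicity property, due to Han \cite{Ha}, and the proof of Proposition
\ref{grow charge} adapts his argument. What is added here is the use of this
insertion to lengthen an existing rectangle in any position, together with the
two relations above. Section \ref{image sec} follows the plan of the proof of
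3 in \cite{S3}, but cuts tableaux between rows, as in \cite[Section 4]{S1},
rather than between columns.

\section{Monotonicity via row growth}

\subsection{LR tableaux}

Tableaux are column-strict, are drawn in the English convention, and are
identified with their row-reading words. Write $P(w)$ and $Q(w)$ for the
insertion and recording tableaux of the word $w$ under row insertion. The
\emph{last cell} of $w$ is the cell holding the largest entry of $Q(w)$.

Let $R=(R_1,\dots,R_t)$, where $R_j=(\mu_j^{\eta_j})$ has width $\mu_j$ and
height $\eta_j$, and put $a=\max_j\mu_j$. Call $R$ \emph{dominant} if the
widths weakly decrease. Let $A_1<\dots<A_t$ be consecutive intervals of
integers with $|A_j|=\eta_j$; a common translation of all letters is ignored.
Let $Y_j$ be the tableau of shape $R_j$ whose $i$-th row is filled with the
$i$-th smallest letter of $A_j$. Then $W(R)$ is the set of words $w$ in these
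letters with $P(w|_{A_j})=Y_j$ for all $j$. The tableaux of partition shape in
$W(R)$ form $\LRT(R)$, and those of shape $\la$ form $\LRT(\la;R)$.

Apart from textbook properties of insertion \cite{F}, four facts are used.
The first is a classical case of the LR rule (see \cite[Prop.~33]{S1}). The
others concern only the rearrangements of one fixed sequence.

\begin{enumerate}
\item[(F1)] The number $|\LRT(\la;(R_1,R_2))|$ is $0$ or $1$ and is symmetric
in $R_1,R_2$. For $R_1=(k^p)$ and $R_2=(k^q)$ it is $1$ exactly when
$\la_1\le 2k$, $\la^t_k\ge\max(p,q)$, and $\la^t_i+\la^t_{2k+1-i}=p+q$ for
$1\le i\le k$.
\end{enumerate}

Let $\tau_iR$ be $R$ with $R_i$ and $R_{i+1}$ interchanged. For $t=2$, (F1)
gives a unique shape-preserving bijection $\LRT(R)\to\LRT(\tau_1R)$, which
extends to words by keeping $Q$ fixed. In general the \emph{switch}
$\tau_i:W(R)\to W(\tau_iR)$ applies this bijection to the subword in
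$A_i\cup A_{i+1}$ and leaves the other letters in place.

\begin{enumerate}
\item[(F2)] \cite[Theorem 9]{S1} The switches send tableaux to tableaux of the
same shape, commute with $P$, preserve $Q$, and satisfy the Coxeter relations
of $S_t$. If $R_i=R_{i+1}$ then $\tau_i$ is the identity.
\end{enumerate}

The stabilizer of $R$ in $S_t$ is generated by conjugates of switches of equal
rectangles. Hence all products of switches leading from $R$ to a given
rearrangement of $R$ are the same map. This map is denoted $\tau$.

The Lascoux-Sch\"utzenberger reflection $s_r$ acts on the subword in the
letters $r$ and $r+1$, and acts trivially if these occur equally often. The
reflections commute with $P$, preserve $Q$, and generate an action of the
symmetric group \cite{LS}. Let $w_0^R$ be the action of the permutation that
reverses each $A_j$. For a word $u$ and a letter $x$ put
$\chi_R(ux)=(w_0^Rx)(w_0^Ru)$.

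\begin{enumerate}
\item[(F3)] \cite[Prop.~15, Theorem 16]{S1} The map $\chi_R$ permutes $W(R)$
and commutes with the switches. If $uv\in W(R)$ then
$\chi_R^{|v|}(uv)=(w_0^Rv)(w_0^Ru)$.
\end{enumerate}

Let $s$ be a corner of $T\in\LRT(R)$ strictly east of column $a$. Choose a
word $w$ with $P(w)=T$ and last cell $s$, and put $c_s(T)=P(\chi_R(w))$. This
does not depend on $w$, since reverse insertion at $s$ recovers the last
letter of $w$ and the Knuth class of the rest. The \emph{$R$-cocyclage} order
$\le_R$ is generated by the relations $c_s(T)<_RT$. By (F2) and (F3), the
switches commute with $c_s$.

For $w\in W(R)$ let $d_i(w)$ count the cells of $P(w|_{A_i\cup A_{i+1}})$
strictly east of column $\max(\mu_i,\mu_{i+1})$. The grading $\charge_R(w)$ is
the average of $\sum_i(t-i)\,d_i(\sigma w)$ over $\sigma\in S_t$. It is
invariant under switches and under Knuth equivalence.

\begin{enumerate}
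\item[(F4)] \cite{S2} The charge is the energy function:
\begin{equation*}
  \charge_R(w)=\sum_{1\le i<j\le t}d_i(\tau_{i+1}\tau_{i+2}\cdots\tau_{j-1}w).
\end{equation*}
\end{enumerate}

It is convenient to admit \emph{empty} rectangles, of height $0$ but with a
specified positive width. They contribute no letters and are ignored in
computing the charge. A switch with an empty rectangle is the identity, and
$d_i=0$ if $R_i$ or $R_{i+1}$ is empty, so (F1)--(F4) remain valid.

\subsection{Embeddings}

Write $R\dom R'$ if, for each $k$, the partition formed by the heights of the
rectangles of width $k$ in $R$ dominates the corresponding partition for $R'$.
Equivalently, there is a chain from $R$ to $R'$ made of the following steps.
\begin{enumerate}
\item[(E1)] Replace $((k^p),(k^q),R_3,\dots)$ by
$((k^{p-1}),(k^{q+1}),R_3,\dots)$, where $p-1\ge q+1$. The case $q=0$ splits
one rectangle in two.
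\item[(E2)] Replace $R$ by $\tau_iR$.
\end{enumerate}
To (E2) is attached the map $\tau_i$. To (E1) is attached the map $\iota$ that
replaces the subtableau $T|_{A_1\cup A_2}$ by the LR tableau of the same shape
for $((k^{p-1}),(k^{q+1}))$, which exists and is unique by (F1). Composing
along a chain gives a shape-preserving injection
$\theta_R^{R'}:\LRT(R)\to\LRT(R')$.

\begin{thm}[Shimozono \cite{S3}] \label{main}
Let $R\dom R'$ and $\theta=\theta_R^{R'}$.
\begin{enumerate}
\item Every chain from $R$ to $R'$ yields the same map $\theta$.
\item If also $R'\dom R''$ then
$\theta_{R'}^{R''}\circ\theta_R^{R'}=\theta_R^{R''}$.
\item $\theta$ is injective and preserves shape, and $S\le_RT$ if and only if
$\theta(S)\le_{R'}\theta(T)$. Its image is an order ideal.
\item $\charge_{R'}(\theta(T))=\charge_R(T)$ for all $T\in\LRT(R)$.
\end{enumerate}
\end{thm}

For dominant $R$ one has
$K_{\la;R}(q)=\sum_{T\in\LRT(\la;R)}q^{\charge_R(T)}$ \cite[Theorem 11]{S1},
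so the theorem implies \eqref{mono}. The proof occupies the rest of this
section.

\subsection{Growth operators}

Let $R^{+j}$ be $R$ with the height of $R_j$ increased by one. Put $k=\mu_1$,
and let $0$ denote a new letter placed just below $A_1$. Since $Y_10^k$ is the
word of the first rectangular tableau for $R^{+1}$, the map $w\mapsto w\,0^k$
sends $W(R)$ into $W(R^{+1})$. Define
\begin{equation*}
  \pi:\LRT(R)\to\LRT(R^{+1}),\qquad \pi(T)=P(T\,0^k).
\end{equation*}
Row insertion shows that \emph{$\pi$ pushes each of the first $k$ columns down
one cell and puts a $0$ on top}. So $\pi$ is injective and adds a part $k$ to
the shape.

For $i\ge2$ the switch $\tau_i$ commutes with $w\mapsto w\,0^k$, and hence
with $\pi$. Choose $\sigma\in S_t$ with $\sigma(j)=1$, so that $\sigma$ brings
$R_j$ to the front, and define the \emph{growth operator}
\begin{equation*}
  F_j=\sigma^{-1}\pi\,\sigma:\LRT(R)\to\LRT(R^{+j}).
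\end{equation*}
Two choices of $\sigma$ differ by switches $\tau_i$ with $i\ge2$, so $F_j$ is
well-defined. It is injective, adds a part $\mu_j$ to the shape, and satisfies
\begin{equation} \label{equivariant}
  \sigma F_j=F_{\sigma(j)}\,\sigma\qquad\text{for all $\sigma\in S_t$.}
\end{equation}

\begin{prop} \label{relations}
$F_iF_j=F_jF_i$ for all $i$ and $j$. For a step \textup{(E1)},
$F_1\,\iota=F_2$.
\end{prop}
\begin{proof}
Call the letters of $A_3\cup\dots\cup A_t$ \emph{large}. An LR tableau is
determined by its shape and the set of large letters in each column. Indeed,
the large letters fill the bottom of their column in increasing order, and
what remains is a two-rectangle LR tableau of known shape, which is unique by
(F1).

None of $\pi$, $\tau_1$ and $\iota$ moves a large letter to another column.
The same is therefore true of $F_1=\pi$ and $F_2=\tau_1\pi\tau_1$. So for each
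relation it suffices to compare the sequences of rectangles and the shapes on
the two sides.

For the first relation one may take $(i,j)=(1,2)$, by \eqref{equivariant}.
Both sides add a row to each of $R_1$ and $R_2$, and add parts $\mu_1$ and
$\mu_2$ to the shape. In the second relation both sides land in
$\LRT(((k^p),(k^{q+1}),R_3,\dots))$ and add a part $k$ to the shape.
\end{proof}

\begin{ex}
Let $R=((2^3),(2),(1))$ and $R'=((2^2),(2^2),(1))$. Take
\begin{equation*}
T=\begin{matrix}1&1&4\\2&2&5\\3&3& \\4& & \end{matrix}\qquad\quad
\iota T=\begin{matrix}1&1&3\\2&2&5\\3&4& \\4& & \end{matrix}\qquad\quad
\tau_1T=\begin{matrix}1&1&2\\2&3&5\\3&4& \\4& & \end{matrix}
\end{equation*}
Then
\begin{equation*}
\pi\tau_1T=\begin{matrix}0&0&2\\1&1&5\\2&3& \\3&4& \\4& & \end{matrix}
\qquad\quad
F_2T=\tau_1\pi\tau_1T=
\begin{matrix}0&0&3\\1&1&5\\2&2& \\3&4& \\4& & \end{matrix}
=F_1\iota T.
\end{equation*}
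\end{ex}

\subsection{Growth and $R$-cocyclage}

\begin{prop} \label{grow cyc}
Let $s$ be a corner of $T\in\LRT(R)$ strictly east of column $a$. Then $s$ is
a corner of $F_jT$, and $c_s(F_jT)=F_j\,c_s(T)$.
\end{prop}
\begin{proof}
The switches commute with $c_s$, so assume $j=1$. Let $k=\mu_1\le a$. Reverse
insertion at $s$ gives a tableau $U$ and a letter $x$ with $T=P(Ux)$. A
bumping path moves weakly west as it descends, so the path of $x$ lies
strictly east of column $k$. In particular $x\notin A_1$, because
$T|_{A_1}=Y_1$ lies in the first $k$ columns.

Passing from $U$ to $P(U0^k)$ makes the entries in the first $k$ columns
smaller and does not affect the other columns. The insertion of $x$ therefore
follows the same path in both tableaux. So $U0^kx$ has insertion tableau
$\pi(T)$ and last cell $s$.

Every letter of $\{0\}\cup A_1$ occurs exactly $k$ times in $U0^k$, so the
reflections in these letters act trivially. Hence
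\begin{equation*}
  \chi_{R^{+1}}(U0^kx)=(w_0^Rx)(w_0^RU)\,0^k=\chi_R(Ux)\,0^k.
\end{equation*}
Applying $P$ gives $c_s(\pi T)=\pi\,c_s(T)$.
\end{proof}

\subsection{Growth and $\charge_R$}

\begin{prop} \label{grow charge}
$\charge_{R^{+j}}(F_jT)=\charge_R(T)$ for all $T\in\LRT(R)$.
\end{prop}
\begin{proof}
The switches preserve charge, so assume $j=1$, and let $k=\mu_1$. The map
$w\mapsto w\,0^k$ commutes with every switch that occurs in (F4), since
$\tau_1$ does not occur. It thus suffices to show that $d_i(w\,0^k)=d_i(w)$.
For $i\ge2$ the relevant subword is unchanged. For $i=1$ its insertion tableau
gains cells only in the first $k$ columns, and $d_1$ does not count these.
\end{proof}

\subsection{Proof of Theorem \ref{main}} \label{proof sec}

Add empty rectangles to $R$ until it has as many rectangles of each width as
$R'$. This does not change $a$. Along a chain the number of nonempty
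rectangles of a given width never decreases. So every chain from $R$ to $R'$
can be run with a constant number $t$ of rectangles: each step (E1) with $q=0$
uses one of the empty rectangles, which is first switched into second place.

Fix $N\ge\max_j\eta_j$, and let $R^{[N]}=((\mu_1^N),\dots,(\mu_t^N))$. Define
the injection
\begin{equation*}
  \Phi_R=F_1^{N-\eta_1}F_2^{N-\eta_2}\cdots F_t^{N-\eta_t}:
  \LRT(R)\to\LRT(R^{[N]}).
\end{equation*}
By Proposition \ref{relations} the order of the factors is immaterial. The
same $N$ serves for every sequence in the chain.

For a step (E2), equation \eqref{equivariant} gives
$\Phi_{\tau_iR}\,\tau_i=\tau_i\,\Phi_R$. For a step (E1) from $R$ to
$\widetilde R$, put $G=\Phi_{R^{+2}}$. Since $R^{+2}=\widetilde R^{+1}$, one
has $\Phi_R=GF_2$ and $\Phi_{\widetilde R}=GF_1$. Proposition \ref{relations}
then gives $\Phi_{\widetilde R}\,\iota=\Phi_R$.

Composing these identities along any chain from $R$ to $R'$ yields
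\begin{equation} \label{formula}
  \Phi_{R'}\circ\theta_R^{R'}=\tau\circ\Phi_R,
\end{equation}
where $\tau$ is the rearrangement map from $\LRT(R^{[N]})$ to
$\LRT((R')^{[N]})$. The right side does not depend on the chain and
$\Phi_{R'}$ is injective. This proves 1, and 2 follows by joining two chains.

The maps $\Phi_R$, $\Phi_{R'}$ and $\tau$ preserve charge, by Proposition
\ref{grow charge}. So \eqref{formula} proves 4.

By Proposition \ref{grow cyc} the same three maps commute with each $c_s$.
Hence \eqref{formula} and the injectivity of $\Phi_{R'}$ give
\begin{equation} \label{theta cyc}
  \theta(c_s(T))=c_s(\theta(T))
\end{equation}
for every corner $s$ of $T$ strictly east of column $a$. Since $T$ and
$\theta(T)$ have the same corners, the sequences of cocyclages starting at
$\theta(T)$ are exactly the images of those starting at $T$. As $\theta$ is
injective, 3 follows. \qed

\begin{rem}
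Fact (F4) is used only for Proposition \ref{grow charge}, and it can be traded
for a short induction. By \cite[Theorems 19, 21, 22]{S1}, each $c_s$ lowers
the charge by one. Moreover, if $\mu_1=a$ and $T$ has at most $a$ columns,
then $T$ consists of $Y_1$ on top of some $\Th\in\LRT((R_2,\dots,R_t))$ with
the same charge. Induct on $t$ and then on the charge. If $T$ has more than
$a$ columns, apply Proposition \ref{grow cyc}. Otherwise arrange that
$\mu_1=a$, so that $T=F_1^{\eta_1}\Th$. Then $F_jT$ is $F_1^{\eta_1+1}\Th$ if
$j=1$ and $F_1^{\eta_1}F_j\Th$ if $j>1$. In both cases it has the same charge
as $\Th$.
\end{rem}

\section{The image in column-strict tableaux} \label{image sec}

Let $R$ be dominant with no empty rectangles, and let $\rows(R)$ list the rows
of $R_1,R_2,\dots$ in order, each as a rectangle of height one. Then
$\LRT(\rows(R))$ consists of all tableaux of content
$(\mu_1^{\eta_1},\mu_2^{\eta_2},\dots)$, and $\chi_{\rows(R)}$ is ordinary
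rotation of words. Put $\theta_R=\theta_R^{\rows(R)}$ and
$\Rhat=(R_2,\dots,R_t)$.

\subsection{Catabolizable tableaux}

Suppose $S$ is a tableau with $S|_{A_1}=Y_1$. Let $S_n$ be the part of its
first $\eta_1$ rows to the right of $Y_1$, and let $S_s$ consist of the
remaining rows. Then $S=P(S_sY_1S_n)$. Following \cite{SW}, put
$\cat(S)=P(S_nS_s)$, and call $S$ \emph{$R$-catabolizable} if $S|_{A_1}=Y_1$
and $\cat(S)$ is $\Rhat$-catabolizable. For $t=0$ only the empty tableau
qualifies.

\begin{thm} \label{image}
For every dominant $R$, the tableaux $\theta_R(T)$ with $T\in\LRT(R)$ are
precisely the $R$-catabolizable tableaux.
\end{thm}

For $\rows(R)$ the generalized charge is the usual charge \cite{LLT}. So
Theorems \ref{main} and \ref{image}, with \cite[Theorem 11]{S1}, give the
following formula.

\begin{cor}
For dominant $R$, $K_{\la;R}(q)=\sum_Sq^{\charge(S)}$, summed over the
$R$-catabolizable tableaux $S$ of shape $\la$.
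\end{cor}

The corollary is already known. It is the rectangular case of a conjecture in
\cite{SW} that Blasiak, Morse and Pun \cite{BMP} settled in full by means of
Demazure crystals.

\subsection{Embeddings of words}

Extend $\theta_R$ to $W(R)$ by requiring that it commute with $P$ and preserve
$Q$. Recall that $Q(u)$ is the subtableau of $Q(uv)$ on its $|u|$ smallest
entries, and that $Q(v)$ is, after renumbering, the rectification of the rest
\cite[Section 5.1]{F}. This has three consequences.
\begin{enumerate}
\item[(Q1)] $Q(uv)$ and $|u|$ determine $Q(u)$ and $Q(v)$.
\item[(Q2)] If $v$ is nonempty, the last cell of $uv$ is weakly east of that
of $v$, since rectification moves entries only north and west.
\item[(Q3)] For a letter $x$, $Q(xu)$ is determined by its shape and $Q(u)$,
since a slide can be reversed.
\end{enumerate}

\begin{lem} \label{rotate}
If the last cell of $w\in W(R)$ is strictly east of column $a$, then
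$\theta_R(\chi_R(w))=\chi_{\rows(R)}(\theta_R(w))$.
\end{lem}
\begin{proof}
The insertion tableaux agree by \eqref{theta cyc}. By (Q1), deleting the first
letter from either side leaves a word whose recording tableau is $Q(w)$
without its last cell. So the recording tableaux agree by (Q3).
\end{proof}

\begin{lem} \label{append}
$\theta_R(zY_1)=\theta_{\Rhat}(z)\,Y_1$ for all $z\in W(\Rhat)$.
\end{lem}
\begin{proof}
Let $h=\eta_1$. Inserting a row of $Y_1$ adds one cell to each of the first
$\mu_1$ columns, from left to right. So $Q(zY_1)$ depends only on $Q(z)$, and
the two sides have the same recording tableau.

Let $\Th=P(z)$ and $\Sh=\theta_{\Rhat}(\Th)$. Pad $\Rhat$ as in Section
\ref{proof sec}, and put $h$ empty rectangles of width $\mu_1$ in front of
both $\Rhat$ and $\rows(\Rhat)$. Then $P(\Th Y_1)=F_1^h\Th$ and
$P(\Sh Y_1)=F_1F_2\cdots F_h\Sh$. These factors are absorbed by $\Phi$, so
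\eqref{formula} gives
\begin{equation*}
  \Phi_{\rows(R)}(P(\Sh Y_1))=\Phi_{\rows(\Rhat)}(\Sh)
  =\tau\,\Phi_{\Rhat}(\Th)=\tau\,\Phi_R(P(\Th Y_1)).
\end{equation*}
By \eqref{formula} again, $P(\Sh Y_1)=\theta_R(P(\Th Y_1))$.
\end{proof}

\begin{lem} \label{unfold}
Let $uv\in W(\Rhat)$, where $P(v)$ has at most $\eta_1$ rows. Write
$\theta_{\Rhat}(\chi_{\Rhat}^{|v|}(uv))=v'u'$ with $|v'|=|v|$. Then
$Q(u')=Q(u)$, $Q(v')=Q(v)$, and
\begin{equation*}
  \theta_R(uY_1v)=u'Y_1v'.
\end{equation*}
\end{lem}
\begin{proof}
The assertions about $Q$ follow from (F3) and (Q1). Let $w=uY_1v$, and factor
$v=v_1v_2$ with $v_1$ nonempty. For each prefix $y$ of $v$ the tableau $P(y)$
has at most $\eta_1$ rows, so $P(Y_1y)$ is $Y_1$ with $P(y)$ attached on the
right. Hence the last cell of $Y_1v_1$ is strictly east of column $\mu_1=a$.
By (Q2) the same holds for $uY_1v_1$, and then for
\begin{equation*}
  \chi_R^{|v_2|}(w)=(w_0^Rv_2)\,(w_0^R(uY_1v_1)).
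\end{equation*}
So Lemma \ref{rotate} applies to each of the first $|v|$ rotations of $w$.
Since $w_0^R$ does not alter the letters of $Y_1$ in $uY_1$, (F3) gives
$\chi_R^{|v|}(w)=\chi_{\Rhat}^{|v|}(uv)\,Y_1$. By Lemma \ref{append},
\begin{equation*}
  \chi_{\rows(R)}^{|v|}(\theta_R(w))
  =\theta_R\bigl(\chi_{\Rhat}^{|v|}(uv)\,Y_1\bigr)=v'u'Y_1.
\end{equation*}
Rotating back proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{image}}

Induct on $t$, the case $t=0$ being trivial.

Suppose $S$ is $R$-catabolizable. By induction $\cat(S)$ is in the image of
$\theta_{\Rhat}$, so $S_nS_s=\theta_{\Rhat}(z)$ for some $z\in W(\Rhat)$. By
(F3) one may write $z=\chi_{\Rhat}^{|v|}(uv)$ with $uv\in W(\Rhat)$ and
$|v|=|S_n|$. Then $Q(v)=Q(S_n)$ has at most $\eta_1$ rows. Lemma \ref{unfold}
gives $\theta_R(uY_1v)=S_sY_1S_n$, so $S=\theta_R(P(uY_1v))$.

Conversely, let $S=\theta_R(T)$ with $T\in\LRT(\la;R)$. Apply Lemma
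\ref{unfold} to $u=T_s$ and $v=T_n$. It gives $S=P(u'Y_1v')$, where $P(u')$
and $P(v')$ have the shapes of $T_s$ and $T_n$. In particular $S|_{A_1}=Y_1$.

Thus $S$ is the plactic product of $P(u')$ and $P(Y_1v')$, whose shapes are
$\beta=(\la_{\eta_1+1},\la_{\eta_1+2},\dots)$ and
$\alpha=(\la_1,\dots,\la_{\eta_1})$. The number of factorizations of $S$ into
tableaux of these shapes is the LR coefficient $c^\la_{\beta\alpha}$
\cite[Section 5.1]{F}, which is $1$. Therefore $P(u')=S_s$ and $P(v')=S_n$.
It follows that $\cat(S)=P(v'u')$ lies in the image of $\theta_{\Rhat}$. By
induction it is $\Rhat$-catabolizable, so $S$ is $R$-catabolizable. \qed

\end{document}
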